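\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\FAC}{\operatorname{FAC}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the Chapuy--Stump formula]{Counting factorizations of Coxeter elements:\\ a short proof of the Chapuy--Stump formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 20F55 (primary), 05A15, 05E10 (secondary).}

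\begin{abstract}
We give a short case-free proof of the formula of G.~Chapuy and C.~Stump that counts reflection factorizations of Coxeter elements in well-generated complex reflection groups.
T.~Douvropoulos reduced this formula to a cancellation between characters, which he derived from the representation theory of Hecke algebras and from their freeness theorem.
We obtain the cancellation directly from the polynomial solutions of one system of linear differential equations, using linear algebra and comparisons of leading terms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A cycle of length $N$ in the symmetric group on $N$ letters has $N^{N-2}$ factorizations into $N-1$ transpositions, as many as there are labeled trees on $N$ vertices.
D.~M.~Jackson~\cite{Jac88} counted its factorizations into any number of transpositions.
In another direction, a Coxeter element of an irreducible well-generated reflection group $W$, of rank $n$ and Coxeter number $h$, has $n!\,h^n/|W|$ factorizations into $n$ reflections.
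This is due to P.~Deligne, J.~Tits and D.~Zagier~\cite{Del74} for real groups, and to D.~Bessis~\cite{Bes15} for complex groups.

G.~Chapuy and C.~Stump found the following common extension of these results, of which we give a new proof.
The terminology is explained in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem~1.1]{CS14}}]\label{thm:main}
Consider an irreducible well-generated complex reflection group $W$ of rank $n$, with set of reflections $\cR$ and set of reflecting hyperplanes $\cR^*$.
For every Coxeter element $c\in W$, the series
\[
\FAC_W(t):=\sum_{\ell\geq0}\frac{t^\ell}{\ell!}\,\#\big\{(\tau_1,\dots,\tau_\ell)\in\cR^\ell : \tau_1\cdots\tau_\ell=c\big\}
\]
satisfies
\begin{equation}\label{eq:main}
\FAC_W(t)=\frac1{|W|}\Big(e^{t|\cR|/n}-e^{-t|\cR^*|/n}\Big)^n .
\end{equation}
\end{theorem}

The proof in~\cite{CS14} evaluates a character sum group by group, with a computer for the exceptional groups.
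J.~Michel~\cite{Mic16} evaluated the same sum uniformly for Weyl groups by Deligne--Lusztig theory.
Elementary proofs are known in special cases, such as the groups $G(r,1,n)$~\cite{LM19} and the factorizations of minimal length in real groups~\cite{CD21}.

The simplest proof of the full statement known to us, and the closest to ours, is that of T.~Douvropoulos~\cite{Dou23}.
He groups the irreducible characters according to their Coxeter numbers, shows that a group contributes zero unless this number is a multiple of~$h$, and concludes by a short argument on polynomials.
The difficulty lies in the cancellation.
To prove it, he lifts $c$ to a root of a power of the full twist in the braid group, evaluates the characters of the Hecke algebra on this lift following~\cite{BM97}, and applies a Galois permutation of these characters due to G.~Malle~\cite{Mal99}.
This relies on the freeness theorem for Hecke algebras conjectured in~\cite{BMR98}, which for complex groups was established case by case.

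In this paper, we keep the outline of Douvropoulos and replace all of this theory by a direct argument.
To a representation $U$ of $W$ we attach the space $\Sol(U)$ of polynomial solutions of an explicit system of differential equations.
Looking at leading terms along the reflecting hyperplanes, we show that $U\mapsto\Sol(U)$ permutes the irreducible representations with a given Coxeter number.
Since the solutions are homogeneous, this permutation multiplies the character values at $c$ by a root of unity, and the cancellation follows.

\begin{remark}\label{rem:credit}
The permutation itself is known.
Our system is the Knizhnik--Zamolodchikov (KZ) system at an integer parameter, and $\Sol$ is one of the \emph{KZ twists} of E.~Opdam~\cite{Opd98}.
Working with monodromy, Opdam showed that the solutions are rational and homogeneous, and that the twists preserve character values on reflections~\cite[Corollary~3.8]{Opd98}.
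The idea of exploiting the stabilizer of a hyperplane in the local analysis also comes from his paper.
For real groups, polynomial solutions were studied by G.~Felder and A.~P.~Veselov~\cite{FV03}.
Yu.~Berest and O.~Chalykh~\cite[Section~7]{BC11} proved without case analysis that the twists are permutations, by means of the category $\mathcal O$ of rational Cherednik algebras.

We assume none of these results.
Our contribution is to apply the twist to Theorem~\ref{thm:main} and to establish what is needed about it by elementary means.
The two main arguments are Lemmas~\ref{lem:nopole} and~\ref{lem:hom}, which we have not found in the literature in this form.
\end{remark}

\begin{remark}
Apart from the basic character theory of finite groups, we quote only the two classical facts (A) and (B) of Section~\ref{sec:background}.
Well-generated groups have two standard definitions, one by generators and one by degrees and codegrees, whose equivalence was observed from the classification~\cite{OS80} and is taken as background in~\cite{CS14}.
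We work with the second, and the classification plays no other role.
Coxeter elements are taken in the wide sense of~\cite{CS14}, so all their conjugacy classes are covered.
\end{remark}

Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:characters} writes $\FAC_W(t)$ as a character sum.
In Section~\ref{sec:twist}, we construct the permutation.
In Section~\ref{sec:proof}, we deduce the cancellation and the main theorem.

\section{Background on reflection groups and Coxeter elements}
\label{sec:background}

A general reference for this section is~\cite{LT09}.
Let $V=\CC^n$, and let $W\subset\GL(V)$ be a \defn{complex reflection group}, that is, a nontrivial finite group generated by elements whose fixed space is a hyperplane.
The elements of $W$ with this property are its \defn{reflections}.
They form the set $\cR$, and their fixed hyperplanes form the set $\cR^*$.
A vector is \defn{regular} if it lies on no hyperplane of $\cR^*$.
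An element of $W$ is \defn{$\zeta$-regular} if it has a regular eigenvector with eigenvalue~$\zeta$.

For $H\in\cR^*$, let $W_H$ be the pointwise stabilizer of $H$, and let $r_H$ be its order.
The sets $W_H\setminus\{1\}$ partition $\cR$, so that
\begin{equation}\label{eq:sumr}
\sum_{H\in\cR^*}r_H=|\cR|+|\cR^*|.
\end{equation}
Choose a vector $\nu_H$ spanning a $W_H$-stable complement of $H$, and let $\alpha_H$ be the linear form with kernel $H$ and $\alpha_H(\nu_H)=1$.
For $w\in W_H$ we have
\begin{equation}\label{eq:det}
w\nu_H=\det(w)\,\nu_H,\qquad \alpha_H(wx)=\det(w)\,\alpha_H(x),\qquad \det(w)^{r_H}=1 .
\end{equation}
The group $W_H$ is cyclic.
Every $W_H$-module $M$ is thus the direct sum of its eigenspaces $M^\theta$, where $\theta$ runs over the linear characters of $W_H$.

\medskip

Suppose now that $W$ acts irreducibly on $V$.
Let $2\leq d_1\leq\dots\leq d_n$ be its degrees and $d_1^*\geq\dots\geq d_n^*$ its codegrees.
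The group is \defn{well-generated} if $d_i+d_i^*=d_n$ for all $i$, or equivalently if $n$ reflections suffice to generate it.
Its \defn{Coxeter number} is then $h=d_n$, and a \defn{Coxeter element} is an element that is $\zeta$-regular for some primitive $h$-th root of unity $\zeta$.
We use the following two facts.
\begin{enumerate}[(A)]
\item One has $|\cR|=\sum_i(d_i-1)$ and $|\cR^*|=\sum_i(d_i^*+1)$, see~\cite[Theorem~4.14 and Appendix~C]{LT09}. In the well-generated case, this gives $|\cR|+|\cR^*|=nh$.
\item The eigenvalues of a $\zeta$-regular element are $\zeta^{1-d_1},\dots,\zeta^{1-d_n}$, see~\cite[Theorem~4.2]{Spr74}.
\end{enumerate}

\begin{lemma}\label{lem:length}
A Coxeter element is not a product of fewer than $n$ reflections.
\end{lemma}

\begin{proof}
Such a product fixes an intersection of fewer than $n$ hyperplanes, and hence a nonzero vector.
But $0<d_i-1<h$ for all $i$, so by (B) a Coxeter element does not have the eigenvalue~$1$.
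\end{proof}

\section{A character sum for the generating function}
\label{sec:characters}

Let $\Irr(W)$ be the set of irreducible representations of $W$ up to isomorphism, and write $\chi_U$ for the character of a representation $U$.
In the group algebra $\CC[W]$, set
\[
a_H:=\sum_{w\in W_H}(1-w),\qquad z:=\sum_{H\in\cR^*}a_H=\sum_{\tau\in\cR}(1-\tau).
\]
For every representation $U$,
\begin{equation}\label{eq:aH}
a_H\text{ acts on }U^\theta\text{ as }
\begin{cases}0&\text{if }\theta=1,\\ r_H&\text{if }\theta\neq1.\end{cases}
\end{equation}
Since $z$ is central, it acts on each $U\in\Irr(W)$ as a scalar $m(U)$, called the \defn{Coxeter number} of $U$ in~\cite{GG12}.
Taking traces gives
\begin{equation}\label{eq:m}
m(U)\dim U=\sum_{H\in\cR^*}r_H\big(\dim U-\dim U^{W_H}\big).
\end{equation}
By~\eqref{eq:sumr}, it follows that $0\leq m(U)\leq|\cR|+|\cR^*|$.
As the groups $W_H$ generate $W$, we have $m(U)=0$ only for the trivial representation.

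The number of factorizations of $c$ into $\ell$ reflections is the coefficient of the identity in $c^{-1}(|\cR|-z)^\ell$.
This coefficient is $1/|W|$ times the trace of that element in the regular representation.
Decomposing the latter into irreducibles and summing over $\ell$, we obtain the classical formula of Frobenius in the form
\begin{equation}\label{eq:frobenius}
\FAC_W(t)=\frac{e^{t|\cR|}}{|W|}\sum_{U\in\Irr(W)}\dim(U)\,\chi_U(c^{-1})\,e^{-t\,m(U)} .
\end{equation}

\section{A permutation of the irreducible representations}
\label{sec:twist}

In this section, $W$ is an arbitrary complex reflection group.
For $y\in V$, let $\partial_y$ be the derivative in the direction $y$, and define
\[
\omega_y(x):=\sum_{H\in\cR^*}\frac{\alpha_H(y)}{\alpha_H(x)}\,a_H,\qquad \nabla_y:=\partial_y-\omega_y .
\]
Given a finite-dimensional representation $U$, the operators $\nabla_y$ act on rational functions $f:V\to U$, with $a_H$ acting on the values of $f$.
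The group $W$ also acts on the functions themselves, by $(w\cdot f)(x):=w f(w^{-1}x)$.
Since $wa_Hw^{-1}=a_{wH}$ and $\alpha_{wH}\circ w$ is proportional to $\alpha_H$, we have
\begin{equation}\label{eq:equiv}
w\,\omega_y(x)\,w^{-1}=\omega_{wy}(wx),\qquad\text{and hence}\qquad w\cdot(\nabla_yf)=\nabla_{wy}(w\cdot f).
\end{equation}
Therefore the space
\[
\Sol(U):=\big\{F:V\to U\text{ polynomial}\ :\ \nabla_yF=0\text{ for all }y\in V\big\}
\]
is a representation of $W$.
As a first example, take the cyclic group of order $r$ acting on $V=\CC$, and let $U$ be irreducible.
The system reads $xF'=0$ if $U$ is trivial and $xF'=rF$ otherwise, so the solutions are the multiples of $1$ or of $x^r$, and $\Sol(U)\cong U$.
In general we have the following.

\begin{proposition}\label{prop:twist}
The map $U\mapsto\Sol(U)$ is a permutation of $\Irr(W)$ that preserves dimensions and Coxeter numbers.
Moreover, $m(U)$ is an integer for each $U\in\Irr(W)$, and for every $\zeta$-regular element $g$ one has
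\begin{equation}\label{eq:twist}
\chi_{\Sol(U)}(g^{-1})=\zeta^{m(U)}\,\chi_U(g^{-1}).
\end{equation}
\end{proposition}

\subsection{Plan of the proof and local notation}

We proceed in four steps.
\begin{enumerate}[\bf Step 1.]
\item Show that $\dim\Sol(U)=\dim U$.
\item Evaluate the character of $\Sol(U)$ on regular elements.
\item Evaluate it on reflections.
\item Show that the $\Sol(U)$ are irreducible and pairwise non-isomorphic.
\end{enumerate}

All our rational functions have products of the forms $\alpha_H$ as denominators.
Such a function is a polynomial if it has no pole along any $H\in\cR^*$.
Whenever one hyperplane $H$ is fixed, we abbreviate
\[
u=\alpha_H,\qquad\nu=\nu_H,\qquad r=r_H,\qquad a=a_H,
\]
and we let $H^\circ$ be the set of points of $H$ lying on no other hyperplane of $\cR^*$.
For $y\in H$, the function $\omega_y$ has no pole along $H$, whereas
\begin{equation}\label{eq:local}
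\omega_\nu=\frac au+(\text{a function with no pole along }H).
\end{equation}

\subsection{The proof of Proposition~\ref{prop:twist}}

\mbox{}

\step{1}
The first lemma is well known, see~\cite{BMR98} or~\cite[Theorem~3.2]{Opd98}.
We include a proof.

\begin{lemma}\label{lem:flat}
The operators $\nabla_y$ commute with each other.
\end{lemma}

\begin{proof}
We have $\partial_y\omega_{y'}=\partial_{y'}\omega_y$, so $[\nabla_y,\nabla_{y'}]=[\omega_y,\omega_{y'}]$.
This function is homogeneous of degree $-2$, so it vanishes provided that it has no pole along any $H$.
As it is bilinear and alternating in $(y,y')$, and has no pole along $H$ when $y,y'\in H$, we may assume that $y=\nu$ and $y'\in H$.
By~\eqref{eq:local}, we must then show that $[a,\omega_{y'}(p)]=0$ for $p\in H^\circ$.
But $W_H$ fixes $y'$ and $p$, so $\omega_{y'}(p)$ commutes with $W_H$ by~\eqref{eq:equiv}, and hence with $a$.
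\end{proof}

Let $\delta:=\prod_{H\in\cR^*}\alpha_H^{r_H}$.
The next lemma is our source of polynomial solutions.

\begin{lemma}\label{lem:nopole}
For all $\xi\in U$ and $y_1,\dots,y_j\in V$, the function $\nabla_{y_1}\cdots\nabla_{y_j}(\delta\xi)$ is a polynomial.
\end{lemma}

\begin{proof}
Fix $H$, and let $L$ be the space of $U$-valued functions whose denominator is a product of forms $\alpha_K$ with $K\neq H$.
Since $\delta\xi\in u^rL$, it suffices to show that any product of the operators $\nabla_y$ maps $u^rL$ into $L$.
For $y\in H$, the operator $\nabla_y$ preserves $u^rL$.
By Lemma~\ref{lem:flat}, we thus only need to consider the powers $\nabla_\nu^{\,j}$.

Set $E:=u\nabla_\nu$.
This operator commutes with the action of $W_H$ on functions, by~\eqref{eq:det} and~\eqref{eq:equiv}.
By~\eqref{eq:local}, it preserves each $u^kL$, and
\begin{equation}\label{eq:E}
E(u^k\varphi)\equiv u^k(k-a)\varphi\pmod{u^{k+1}L}\qquad\text{for }\varphi\in L.
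\end{equation}
Finally, the relation $\nabla_\nu u=u\nabla_\nu+1$ gives
\begin{equation}\label{eq:falling}
u^j\nabla_\nu^{\,j}=E(E-1)\cdots(E-j+1).
\end{equation}
We have to prove that~\eqref{eq:falling} maps $u^rL$ into $u^jL$.
This is clear for $j\leq r$, so let $j>r$.

We treat each character $\theta$ of $W_H$ separately, and write $M_k:=(u^kL)^\theta$.
If $u^k\varphi\in M_k$, then $\varphi\in L^{\theta\det^k}$ by~\eqref{eq:det}.
Since $W_H$ fixes the points of $H^\circ$, the values of $\varphi$ at these points lie in $U^{\theta\det^k}$.
Hence~\eqref{eq:aH} and~\eqref{eq:E} give
\[
(E-\lambda_k)M_k\subset M_{k+1},\qquad\text{where}\qquad
\lambda_k:=\begin{cases}k&\text{if }\theta\det^k=1,\\ k-r&\text{otherwise.}\end{cases}
\]
The map $k\mapsto\lambda_k$ preserves each residue class modulo $r$ and is a translation on each class, so it is injective.
Thus $\lambda_r,\dots,\lambda_{j-1}$ are \emph{distinct} elements of $\{0,\dots,j-1\}$, and the product $(E-\lambda_{j-1})\cdots(E-\lambda_r)$ is a factor of~\eqref{eq:falling}.
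This factor maps $M_r$ into $M_j$, and the remaining factors preserve $M_j$.
\end{proof}

\begin{lemma}\label{lem:eval}
For every regular vector $v$, the map $F\mapsto F(v)$ is a linear isomorphism from $\Sol(U)$ to $U$.
\end{lemma}

\begin{proof}
Suppose that a nonzero solution $F$ vanishes at $v$ to order exactly $k\geq1$.
Then some $\partial_yF$ vanishes there to order exactly $k-1$, while $\omega_yF$ vanishes to order at least $k$.
This is impossible, so the map is injective.

For surjectivity, we use Taylor's formula in the standard way, as in~\cite[Section~8]{Kat70}.
Let $\nabla_1,\dots,\nabla_n$ be the operators in the coordinate directions, and let $\xi\in U$.
In multi-index notation, $\nabla^\beta(\delta\xi)$ is homogeneous of degree $\deg\delta-|\beta|$.
It is a polynomial by Lemma~\ref{lem:nopole}, so it is zero for $|\beta|>\deg\delta$.
Therefore
\[
F(x):=\sum_{\beta\in\mathbb Z_{\geq0}^n}\frac{(v-x)^\beta}{\beta!}\,\big(\nabla^\beta(\delta\xi)\big)(x)
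\]
is a polynomial.
By the Leibniz rule and Lemma~\ref{lem:flat}, the sum for $\nabla_iF$ telescopes to zero for each $i$.
So $F\in\Sol(U)$, and $F(v)=\delta(v)\xi$ with $\delta(v)\neq0$.
\end{proof}

\step{2}
From now on, $U$ is irreducible.

\begin{lemma}\label{lem:regular}
The number $m(U)$ is an integer, every $F\in\Sol(U)$ is homogeneous of degree $m(U)$, and~\eqref{eq:twist} holds.
\end{lemma}

\begin{proof}
Since $\omega_x(x)=z$, every solution satisfies Euler's equation $\sum_ix_i\,\partial F/\partial x_i=m(U)F$.
Nonzero solutions exist by Lemma~\ref{lem:eval}, so the first two claims follow.
If $v$ is regular and $gv=\zeta v$, then
\[
(g^{-1}\cdot F)(v)=g^{-1}F(\zeta v)=\zeta^{m(U)}g^{-1}F(v).
\]
Evaluation at $v$ thus identifies the action of $g^{-1}$ on $\Sol(U)$ with that of $\zeta^{m(U)}g^{-1}$ on $U$, and we take traces.
\end{proof}

\step{3}
The characters of $\Sol(U)$ and $U$ agree on reflections, as the next lemma shows.

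\begin{lemma}\label{lem:reflections}
For every $H\in\cR^*$ and every character $\theta$ of $W_H$, we have $\dim\Sol(U)^\theta=\dim U^\theta$.
\end{lemma}

\begin{proof}
Fix $p\in H^\circ$, and let $F\in\Sol(U)^\theta$ be nonzero.
The line $p+\CC\nu$ contains regular vectors, so by Lemma~\ref{lem:eval} we can write
\[
F(p+s\nu)=s^k\xi+O(s^{k+1})\qquad\text{with }\xi\neq0.
\]
By~\eqref{eq:local}, the lowest term of the equation $\nabla_\nu F=0$ reads $a\xi=k\xi$, whence $k\in\{0,r\}$.
For $w\in W_H$, the lowest term of $w\cdot F=\theta(w)F$ reads $\det(w)^{-k}w\xi=\theta(w)\xi$, and $\det(w)^k=1$.
So $\xi\in U^\theta$.
Now~\eqref{eq:aH} shows that $k$ depends only on $\theta$: it is $0$ if $\theta=1$, and $r$ otherwise.

Taking the coefficient of this power of $s$ is therefore an injective linear map $\Sol(U)^\theta\to U^\theta$.
As $\dim\Sol(U)=\dim U$, these maps are bijective for all $\theta$.
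\end{proof}

\step{4}
It remains to determine the homomorphisms between the spaces of solutions.

\begin{lemma}\label{lem:hom}
Let $U,U'\in\Irr(W)$ with $m(U)=m(U')$.
Every $W$-homomorphism $T:\Sol(U)\to\Sol(U')$ has the form $F\mapsto G\circ F$ for a $W$-homomorphism $G:U\to U'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eval}, for each regular $x$ there is a unique $G(x)\in\Hom_\CC(U,U')$ such that
\[
G(x)F(x)=(TF)(x)\qquad\text{for all }F\in\Sol(U).
\]
By Cramer's rule, $G$ is a rational function with poles only along the reflecting hyperplanes.
By Lemma~\ref{lem:regular}, it is homogeneous of degree $0$.
Differentiating its defining relation, and applying this relation to $w\cdot F$, we find
\begin{equation}\label{eq:G}
\partial_yG=\omega_yG-G\omega_y,\qquad G(wx)=w\,G(x)\,w^{-1}.
\end{equation}

Suppose that $G$ has a pole of order $k\geq1$ along some $H$.
Then $u^kG$ takes a nonzero value $G_0$ at some point $p\in H^\circ$.
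Multiply the first equation in~\eqref{eq:G}, with $y=\nu$, by $u^{k+1}$ and evaluate at $p$.
By~\eqref{eq:local}, this gives
\begin{equation}\label{eq:indicial}
-kG_0=aG_0-G_0a .
\end{equation}
By~\eqref{eq:aH}, the eigenvalues of $X\mapsto aX-Xa$ lie in $\{0,r,-r\}$, so $k=r$.
But then $u^k$ is invariant under $W_H$, and the second equation in~\eqref{eq:G} gives $G_0=wG_0w^{-1}$ for all $w\in W_H$.
Hence $aG_0=G_0a$, which contradicts~\eqref{eq:indicial}.

Thus $G$ is a polynomial of degree $0$, that is, a constant.
It commutes with $W$ by~\eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
Let $U\in\Irr(W)$.
By Lemma~\ref{lem:hom} and Schur's lemma, every $W$-endomorphism of $\Sol(U)$ is a scalar, so $\Sol(U)$ is irreducible.
It has the same dimension as $U$ by Lemma~\ref{lem:eval}, and the same Coxeter number by Lemma~\ref{lem:reflections} and~\eqref{eq:m}.
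If $\Sol(U)\cong\Sol(U')$, we therefore have $m(U)=m(U')$, and Lemma~\ref{lem:hom} provides a nonzero homomorphism $U\to U'$.
So $\Sol$ is injective on the finite set $\Irr(W)$, and is a permutation.
The remaining assertions are contained in Lemma~\ref{lem:regular}.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We first deduce the cancellation of~\cite[Section~3]{Dou23}, for every regular element of every complex reflection group.

\begin{corollary}\label{cor:cancel}
Let $g\in W$ be $\zeta$-regular, and let $m$ be an integer with $\zeta^m\neq1$.
Then the sum
\[
S_m(g):=\sum_{\substack{U\in\Irr(W)\\ m(U)=m}}\dim(U)\,\chi_U(g^{-1})
\]
is zero.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:twist}, replacing $U$ by $\Sol(U)$ permutes the terms of the sum, and it also multiplies each term by $\zeta^m$.
Hence $S_m(g)=\zeta^mS_m(g)$.
\end{proof}

\begin{remark}
The terms need not vanish individually.
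For instance, the group $H_3$ has $h=10$, and its two irreducible representations of dimension $4$ have Coxeter number $15$.
Their characters take the values $1$ and $-1$ on a Coxeter element, see the tables in~\cite{CS14}.
By~\eqref{eq:twist}, the map $\Sol$ exchanges them.
\end{remark}

The final argument is that of Douvropoulos~\cite[Section~3]{Dou23}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The element $c$ is $\zeta$-regular for a primitive $h$-th root of unity~$\zeta$.
By Proposition~\ref{prop:twist}, Equation~\eqref{eq:m} and fact (A), all the numbers $m(U)$ are integers between $0$ and $nh$.
By Corollary~\ref{cor:cancel}, only the multiples of $h$ contribute to~\eqref{eq:frobenius}, so that
\[
\FAC_W(t)=\frac{e^{t|\cR|}}{|W|}\,P(e^{-th}),\qquad\text{where}\qquad P(X):=\sum_{k=0}^nS_{kh}(c)\,X^k .
\]
Only the trivial representation has Coxeter number $0$, so $P(0)=1$.
By Lemma~\ref{lem:length}, the series $\FAC_W(t)$ is divisible by $t^n$, so $P$ vanishes to order at least $n$ at $X=1$.
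Since $P$ has degree at most $n$, it equals $(1-X)^n$.
Using $nh=|\cR|+|\cR^*|$ once more, we conclude that
\[
\FAC_W(t)=\frac{e^{t|\cR|}}{|W|}\big(1-e^{-th}\big)^n=\frac1{|W|}\Big(e^{t|\cR|/n}-e^{-t|\cR^*|/n}\Big)^n . \qedhere
\]
\end{proof}

\end{document}
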